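\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\let\eps=\varepsilon
\let\phi=\varphi
\let\p\partial
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\CP{\C{\mathrm P}}
\def\H{\mathrm H}
\def\SW{\mathrm{SW}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{{\Alph{mainthm}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Lagrangian Klein bottles and a flat line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Givental's question~\cite{Gi} whether the Klein bottle has a Lagrangian
embedding into~$\R^4$ was answered in the negative by Shevchishin. The answer
follows from a more general result, for which this note gives a short proof.

\begin{mainthm}[Shevchishin~\cite{Sh}]
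\label{main}
If $(X,\omega)$ is a closed connected symplectic four-manifold with
$c_1(X,\omega)\cdot[\omega]>0$, then every embedded Lagrangian Klein bottle
$K\subset X$ satisfies $[K]\ne0$ in $\H_2(X;\Z/2)$.
\end{mainthm}

As in the earlier proofs, symplectic rigidity enters through the following
theorem (\cite{Liu}, Theorem~B, and \cite{OO}, Theorem~1.2; see also
\cite{MS}, Corollary~1.4). Only its last sentence will be used.

\begin{mainthm}[Liu, Ohta--Ono]
\label{ruled}
A closed connected symplectic four-manifold with $c_1\cdot[\omega]>0$ is
diffeomorphic to $\CP^2$ or to an $S^2$-bundle over a closed oriented surface,
possibly blown up. In particular, its first integral homology group has no
torsion.
\end{mainthm}

Shevchishin worked with Lefschetz pencils and presentations of mapping class
groups. Nemirovski~\cite{N1} recast the argument in terms of Luttinger surgery.
The main difficulty in his proof is to show that a nullhomologous $K$ has odd
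linking number with a certain pushoff of its meridian. He deduces this from the
Rokhlin--Guillou--Marin congruence, applied to two characteristic surfaces, and
from Lai's formulas for the complex points of a membrane. In~\cite{N2}, where the
ambient manifold is $\C^n$, he replaces the congruence by a count of double
points of an immersed sphere, but still has to count complex points. The more
recent papers \cite{Sm} and~\cite{DHN}, which treat the case
$c_1\cdot[\omega]=0$, quote the results of~\cite{N1}.

\smallskip
The new point here is a direct proof of the linking statement. Linking with $K$
defines a flat line bundle on the complement of~$K$. If the statement were false,
this bundle would have a section vanishing on an oriented surface with one boundary
circle. Flatness makes both the normal Euler number and the Chern number of that
surface zero, whereas its Euler characteristic is odd. This contradicts the
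relation $w_2=c_1\bmod 2$. No signature congruence, quadratic form or count of
complex or double points is needed, and the surface never meets~$K$.

\smallskip
The surgery is that of Luttinger~\cite{Lu} and Eliashberg--Polterovich~\cite{EP},
and the plan of applying it to $K$ and then invoking Theorem~\ref{ruled} comes
from \cite{Sh} and~\cite{N1}. We finish by exhibiting an element of order two
in homology, as Smirnov~\cite{Sm} does for K3 surfaces, instead of comparing
mod~2 Betti numbers. Apart from Theorem~\ref{ruled}, the proof uses only textbook
facts.

\section{Linking number of the meridian}

\subsection{Coordinates {\rm (cf.~\cite{N1}, \S 2.1)}}
Let $K$ be a Lagrangian Klein bottle in a closed connected symplectic
four-manifold $(X,\omega)$. We write $T^*K$ as the quotient of $\R^4$ by the group
generated by $\psi\mapsto\psi+2\pi$ and
$(\phi,\psi,p,q)\mapsto(\phi+\pi,-\psi,p,-q)$. Put $p+iq=re^{i\theta}$, so that the
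Liouville form is
$$
\lambda=p\,d\phi+q\,d\psi=r(\cos\theta\,d\phi+\sin\theta\,d\psi).
$$
After multiplying $\omega$ by a positive constant, we may use Weinstein's theorem to
identify a neighbourhood $U$ of $K$ with $(\{r<2\},d\lambda)$. Set
$$
N=\{r\le1\},\qquad W=X\setminus\{r<1\},\qquad Y=\p N=\p W.
$$
Thus $Y$ is the quotient of $\R^3$ by the group with generators
$$
\psi\mapsto\psi+2\pi,\qquad \theta\mapsto\theta+2\pi,\qquad
\iota(\phi,\psi,\theta)=(\phi+\pi,-\psi,-\theta).
$$
The first two generators correspond to the loops
$$
m=\{\phi=\theta=0\}\quad\text{and}\quad\delta=\{\phi=\psi=0\}
$$
in $Y$. Here $m$ is a pushoff of the meridian of $K$, and $\delta$ bounds a fibre
of the disc bundle~$N$. Conjugation by $\iota$ inverts both of these generators, so
\begin{equation}
\label{two}
2[m]=2[\delta]=0\in\H_1(Y;\Z).
\end{equation}

Choose an $\omega$-compatible almost complex structure $J$ on $X$ with
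$J\p_p=\p_\phi$ and $J\p_q=\p_\psi$ on~$N$. Both $e^{i\phi}$ and $\p_\psi$ change
sign under $\iota$, and therefore
$$
\sigma=e^{i\phi}\,\p_\phi\wedge_\C\p_\psi
$$
is a nowhere zero section of $\Lambda^2_\C TX$ over~$Y$.

\subsection{The linking class}
If $K$ bounds a mod~2 chain, then intersection with this chain is a cohomology class
on~$W$. In cohomological terms, this reads as follows.

\begin{lem}
\label{class}
If $[K]=0\in\H_2(X;\Z/2)$, then there is a class $a\in\H^1(W;\Z/2)$ with
$a(\delta)=1$.
\end{lem}

\begin{proof}
Consider the exact sequence $\H^1(W)\to\H^2(X,W)\to\H^2(X)$ with coefficients
in~$\Z/2$. The Thom class of $N$ lies in the middle group and is mapped to the
Poincar\'e dual of $[K]$, which is zero. Hence it is the coboundary of some
class~$a$. It takes the value $1$ on the disc bounded by $\delta$, so $a(\delta)=1$.
\end{proof}

The next theorem is the Klein bottle case of Nemirovski's formula for the Viro index
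(\cite{N1}, Theorem~1.8), stated in terms of~$a$.

\begin{thm}
\label{link}
If $a\in\H^1(W;\Z/2)$ and $a(\delta)=1$, then $a(m)=1$.
\end{thm}

\subsection{Proof of Theorem~\ref{link}}
Suppose that $a(m)=0$. Let $L$ be the flat complex line bundle on $W$ with holonomy
$(-1)^a$. Its square has trivial holonomy, so $2c_1(L)=0\in\H^2(W;\Z)$.

A section of $L|_Y$ is a function $s\colon\R^3\to\C$ which is $2\pi$-periodic
in~$\psi$, changes sign under $\theta\mapsto\theta+2\pi$, and satisfies
$s\circ\iota=\eps s$, where the sign $\eps$ is determined by~$a$. We take
$$
s=\begin{cases}
\cos\frac\theta2+i\sin\phi\,\sin\frac\theta2&\text{if }\eps=+1,\\[3pt]
\sin\frac\theta2+i\sin\phi\,\cos\frac\theta2&\text{if }\eps=-1.
\end{cases}
$$
The zero set of $s$ in $Y$ is the single circle $\ell=\{\phi=0,\ \theta=\theta_0\}$,
where $\theta_0=\pi$ in the first case and $\theta_0=0$ in the second. Along $\ell$ we
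have $\p_\theta s=\pm\frac12$ and $\p_\phi s=i$, so $s$ vanishes transversally.

Extend $s$ to a section of $L$ over $W$ which is transverse to zero and independent
of $r$ near~$Y$. Its zero set $M$ is a compact oriented surface, possibly disconnected,
with $\p M=\ell$. The differential $ds$ identifies the normal bundle $\nu$ of $M$
with $L|_M$. The class $[M]\in\H_2(W,Y;\Z)$ is dual to $c_1(L)$, and so $2[M]=0$.

For an oriented plane bundle $E$ over $M$ with a nowhere zero section $v$ over~$\ell$,
let $e(E,v)\in\Z$ be the algebraic number of zeroes of a generic extension of~$v$.
We compute three such numbers.
\begin{itemize}
\item[1)] $e(TM,\p_\psi)$ is odd. By the Poincar\'e--Hopf theorem it equals $\chi(M)$,
and $M$ is orientable with exactly one boundary circle.
\item[2)] $e(\nu,\p_\theta)=0$. Indeed, $ds(\p_\theta)=\pm\frac12$ is a parallel section
of $L|_\ell$. Its square extends to a nowhere zero parallel section of $L^{\otimes2}$
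over $W$, whence $2e(\nu,\p_\theta)=0$.
\item[3)] $e(\Lambda^2_\C TW|_M,\sigma)=0$. Since $\sigma$ is defined and non-zero on the
whole of~$Y$, this integer is the value on $[M]$ of a relative Chern class in
$\H^2(W,Y;\Z)$, and $2[M]=0$.
\end{itemize}

Along $\ell$, the two summands of $TW|_M=TM\oplus\nu$ are framed by $(\p_\psi,\p_r)$
and $(\p_\theta,\p_\phi)$. On this circle $\p_r=\pm\p_p$ and $\p_\theta=\pm\p_q$, so $J$
has a constant matrix in the combined frame, and $\sigma=\p_\phi\wedge_\C\p_\psi$.
Cap $M$ off with a disc and use the frame to extend $TM$, $\nu$ and $J$ trivially over
the disc. We obtain a complex vector bundle over a closed oriented surface which, as a
real bundle, is the sum of two oriented plane bundles. Its class $w_2$ is the mod~2
reduction of $c_1$, and also of the sum of the two Euler classes. Hence
$$
e(\Lambda^2_\C TW|_M,\sigma)\equiv e(TM,\p_\psi)+e(\nu,\p_\theta)\pmod 2,
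$$
which contradicts 1)--3).\qed

\section{Torsion produced by Luttinger surgery}

\subsection{The surgery {\rm (cf.~\cite{N1}, \S 2, \cite{Sm}, \S 4, and \cite{Oz}, \S 6)}}
We use the Luttinger twist in a form that preserves~$\lambda$, namely
$$
F(\phi,\psi,r,\theta)=
(\phi-\sin^2\theta,\ \psi+\theta+\sin\theta\cos\theta,\ r,\ \theta).
$$
This formula respects the periods of $\psi$ and $\theta$ and commutes with~$\iota$,
so it defines a diffeomorphism of $U\setminus K$. Moreover,
$$
F^*\lambda-\lambda=
r\bigl(-2\sin\theta\cos^2\theta+\sin\theta\,(1+\cos2\theta)\bigr)\,d\theta=0.
$$
Glue $U$ to $X\setminus K$ by identifying each $u\in U\setminus K$ with
$F(u)\in X\setminus K$. As $F$ preserves $r$ and $\lambda$, the result is a closed
connected manifold
$$
X'=W\cup_F N
$$
with a symplectic form $\omega'$ equal to $\omega$ on~$W$.

\begin{lem}
\label{chern}
$c_1(X',\omega')\cdot[\omega']=c_1(X,\omega)\cdot[\omega]$.
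\end{lem}

\begin{proof}
Let $\rho(r)$ be a cut-off function equal to $1$ for $r\le3/2$ and to $0$ near $r=2$.
The form $\rho\lambda$ is $F$-invariant, so it is a smooth form on both $X$ and~$X'$.
Therefore $\eta=\omega-d(\rho\lambda)$, which is supported in the interior of~$W$,
represents $[\omega]$ on $X$ and $[\omega']$ on~$X'$. The two Chern classes have the
same restriction $c$ to~$W$, and both numbers are equal to $\int_W c\wedge\eta$.
\end{proof}

\begin{thm}
\label{torsion}
If $[K]=0\in\H_2(X;\Z/2)$, then $[m]$ has order two in $\H_1(X';\Z)$.
\end{thm}

\begin{proof}
Since $N$ is a disc bundle over a connected surface, $X'$ is obtained from $W$ by
attaching one $2$-handle along $F(\delta)$ and some handles of higher index. Both
$\psi$ and $\theta$ increase by $2\pi$ along $F(\delta)$, while $\phi$ returns to its
initial value. Thus $F_*[\delta]=[\delta]+[m]$ and
\begin{equation}
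\label{homology}
\H_1(X';\Z)=\H_1(W;\Z)/\langle[\delta]+[m]\rangle.
\end{equation}
By Lemma~\ref{class} and Theorem~\ref{link}, there is a homomorphism
$a\colon\H_1(W;\Z)\to\Z/2$ with $a(\delta)=a(m)=1$. It descends to the
quotient~\eqref{homology} and shows that $[m]\ne0$ there. On the other hand, $2[m]=0$
by~\eqref{two}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $c_1(X,\omega)\cdot[\omega]>0$. By Lemma~\ref{chern}, Theorem~\ref{ruled} applies
to $(X',\omega')$, so $\H_1(X';\Z)$ has no torsion. Theorem~\ref{torsion} now gives
$[K]\ne0$.\qed

\medskip
The proof is complete. The two remarks below show, by standard arguments, that less
than Theorem~\ref{ruled} would have been enough.

\begin{rem}
If $b_1(X)=0$, it suffices to know Taubes' inequality~\cite{T2}: a closed symplectic
four-manifold with $b^+>1$ has $c_1\cdot[\omega]\le0$. Indeed, suppose that $[K]=0$.
The classes $[\delta]$ and $[m]$ are torsion, so $b_1(X')=b_1(W)=b_1(X)=0$. Hence the
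number $\chi+\sign=2-2b_1+2b^+$ is at least $4$ for~$X'$, and at least $8$ for the
connected double cover of $X'$ defined by~$a$. This cover has $b^+\ge3$ and
$c_1\cdot[\omega]>0$, which is impossible. The case of $\R^4$ is included, because a
Lagrangian Klein bottle in $\R^4$ could be shrunk into a Darboux ball in~$\CP^2$.
\end{rem}

\begin{rem}
For arbitrary $b_1$, the absence of torsion can be derived without the classification
and without pseudoholomorphic curves. If $c_1\cdot[\omega]>0$, then $b^+=1$ by Taubes'
inequality. Label the spin$^c$ structures by integral classes $\xi\in\H^2$, with $0$
for the canonical one. Let $\SW^+$ be the mod~2 Seiberg--Witten invariant in Taubes'
chamber and $\SW^-$ the invariant in the other chamber. Then $\SW^+(0)=1$, and
$\SW^+(\xi)=0$ whenever $\xi\ne0$ and $\xi\cdot[\omega]\le0$ (\cite{T1}, \cite{T2}; see
also~\cite{MS}). Conjugation gives $\SW^-(\xi)=\SW^+(-c_1-\xi)$, so $\SW^-$ vanishes on
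all torsion classes. By the wall crossing formula~\cite{LL}, the difference
$\SW^+(\xi)-\SW^-(\xi)$ depends only on the image of $\xi$ in real cohomology. A torsion
class $\xi$ therefore has $\SW^+(\xi)=1$ and must be zero. So $\H^2$ has no torsion,
and neither has~$\H_1$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{DHN} X. Dai, B. Hao, S. Ning, {\it Geography of Klein bottle Luttinger surgery},
Preprint {\tt arXiv:2611.23681}.
\bibitem{EP} Y. Eliashberg, L. Polterovich, {\it New applications of Luttinger's surgery},
Comment. Math. Helv. {\bf 69} (1994), 512--522.
\bibitem{Gi} A. B. Givental, {\it Lagrangian imbeddings of surfaces and the open Whitney
umbrella}, Functional Anal. Appl. {\bf 20}:3 (1986), 197--203.
\bibitem{LL} T.-J. Li, A.-K. Liu, {\it General wall crossing formula},
Math. Res. Lett. {\bf 2} (1995), 797--810.
\bibitem{Liu} A.-K. Liu, {\it Some new applications of general wall crossing formula,
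Gompf's conjecture and its applications}, Math. Res. Lett. {\bf 3} (1996), 569--585.
\bibitem{Lu} K. M. Luttinger, {\it Lagrangian tori in $\R^4$},
J. Differential Geom. {\bf 42} (1995), 220--228.
\bibitem{MS} D. McDuff, D. Salamon, {\it A survey of symplectic $4$-manifolds with $b^+=1$},
Turkish J. Math. {\bf 20} (1996), 47--60.
\bibitem{N1} S. Nemirovski, {\it Homology class of a Lagrangian Klein bottle},
Izv. Math. {\bf 73}:4 (2009), 689--698; {\tt arXiv:math/0106122}.
\bibitem{N2} S. Nemirovski, {\it Lagrangian Klein bottles in $\R^{2n}$},
Geom. Funct. Anal. {\bf 19} (2009), 902--909; {\tt arXiv:0712.1760}.
\bibitem{OO} H. Ohta, K. Ono, {\it Notes on symplectic $4$-manifolds with $b_2^+=1$, II},
Internat. J. Math. {\bf 7} (1996), 755--770.
\bibitem{Oz} B. Ozbagci, {\it Legendrian surgery on the unit cotangent bundle of the Klein
bottle and infinitely many Stein fillings}, Preprint {\tt arXiv:2611.19217}.
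\bibitem{Sh} V. Shevchishin, {\it Lagrangian embeddings of the Klein bottle and
combinatorial properties of mapping class groups}, Izv. Math. {\bf 73}:4 (2009), 797--859;
{\tt arXiv:0707.2085}.
\bibitem{Sm} G. Smirnov, {\it On Lagrangian tori in K3 surfaces}, {\tt arXiv:2211.00620}.
\bibitem{T1} C. H. Taubes, {\it The Seiberg--Witten invariants and symplectic forms},
Math. Res. Lett. {\bf 1} (1994), 809--822.
\bibitem{T2} C. H. Taubes, {\it More constraints on symplectic forms from Seiberg--Witten
invariants}, Math. Res. Lett. {\bf 2} (1995), 9--13.
\end{thebibliography}

\end{document}
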